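\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The Nielsen--Schreier property is undecidable]{The Nielsen--Schreier property\\ of a non-associative identity is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any field, no algorithm can decide whether a given multilinear identity in one binary operation defines a variety in which all subalgebras of free algebras are free. In characteristic zero, this remains true for identities of a fixed degree. Thus Parfenov's problem of describing all Schreier varieties of non-associative algebras has no effective solution.
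\end{abstract}

\maketitle

\section{Introduction}

The first theorem on freeness of subalgebras of free linear algebras is due to Kurosh~\cite{Ku}, who proved it for the variety of all non-associative algebras. Varieties for which such a theorem holds are called \emph{Nielsen--Schreier}, or simply Schreier. By the mid-1950s the list also included Lie algebras~\cite{Sh53,Wi}, commutative and anticommutative algebras~\cite{Sh54}, and algebras with zero product. In the 1976 edition of the Dniester Notebook, Parfenov asked whether there are further examples, and posed the problem of describing all Schreier varieties of non-associative algebras~\cite[Question~1.179]{Dn}. A sixth example was found by Umirbaev~\cite{Um}, and infinitely many by Dotsenko and Umirbaev~\cite{DU}. In this paper, we show that an effective description does not exist, even for varieties defined by one multilinear identity. Our main result is the following.

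\begin{itheorem}
Let $S\subset\ZZ[t]$ be a recursively enumerable set. From a program enumerating $S$, one can compute an integer $n$ and multilinear non-associative polynomials $f,g$ in $x_1,\ldots,x_n$ with integer coefficients such that, for every field $\kk$ and every $\lambda\in\kk$, the following are equivalent:
\begin{itemize}
\item the variety of $\kk$-algebras defined by $f+\lambda g=0$ is Nielsen--Schreier,
\item $p(\lambda)\ne0$ for all $p\in S$.
\end{itemize}
\end{itheorem}

It follows that the Nielsen--Schreier property is undecidable over every field. In characteristic zero, it is undecidable in one fixed degree, and in that degree it cannot be expressed by finitely many polynomial equations and inequations in the coefficients of the identity. Over $\overline{\QQ}$ the theorem is sharp: it produces every set that can occur as the set of exceptional parameters of a family $f+\lambda g$ with integer coefficients (Corollary~\ref{cor:main}).

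Several criteria for the Nielsen--Schreier property have been proposed. Burgin~\cite{Bu} claimed that it is equivalent to a condition on the arguments of the outermost operation in the defining identities; the claim is refuted in~\cite{DU}. In characteristic zero, Umirbaev~\cite{Um} characterised the property in terms of universal multiplicative enveloping algebras, and Dotsenko and Umirbaev~\cite{DU} gave a sufficient condition in terms of Gr\"obner bases for operads. Dotsenko and Zhakhayev~\cite{DZ} recently showed that this condition is not necessary. Our theorem shows that no algorithmically verifiable condition is both necessary and sufficient. It does not exclude non-effective characterisations, such as that of~\cite{Um} or the one proposed in~\cite[Conj.~4.8]{DU}. By contrast, locally finite Schreier varieties of universal algebras do admit a classification~\cite{KMS}. The closest undecidability results that we know of concern other properties: equational theories in universal algebra~\cite{McN}, Hilbert series of graded algebras~\cite{An85}, and growth of operads with many generators~\cite{Pi}.

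Our method comes from the characterisation of Lie algebras by Dotsenko and Garc\'ia-Mart\'inez~\cite{DG}. They compare the dimensions forced by the Nielsen--Schreier property with the dimensions obtained by rewriting monomials into combs, and find that the two counts leave no room for any further linear dependence. We make such a comparison for identities of high degree, chosen so that the second count can be done exactly. The discrepancy between the two counts is then the kernel of an explicit linear map, and we arrange for this kernel to record the computations of a machine. The resulting criterion, Proposition~\ref{prop:criterion}, holds in every characteristic. It may be viewed as a valid form of Burgin's condition for a special class of identities.

The paper is organised as follows. Section~\ref{sec:recoll} collects the background material. In Section~\ref{sec:analysis}, we compare the two dimension counts. In Section~\ref{sec:candidates}, we construct a large supply of identities to which the comparison applies. In Section~\ref{sec:proof}, we use these identities to encode computations and prove the main result, Theorem~\ref{th:main}.

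\section{Conventions and recollections}\label{sec:recoll}

The ground field $\kk$ is arbitrary. Unless another signature is specified, an algebra is a vector space with one bilinear product. All gradings of algebras are by positive integers. A graded space $V$ is of \emph{finite type} if all $V_d$ are finite-dimensional; we then put $h_V=\sum_d(\dim V_d)z^d$.

\subsection{Varieties and graded subalgebras}

For a multilinear polynomial $f$, we denote by $\MM_f$ the variety defined by $f=0$, and by $F(V)$ its free algebra on a vector space $V$. Since $f$ is multilinear, any grading of $V$ extends to $F(V)$. The \emph{standard} grading is the one for which $V$ has degree one. The next two lemmas are well known, see~\cite{Le}; we include proofs to make it clear that they hold over any field.

\begin{lemma}\label{lm:graded}
Let $H$ be a graded algebra of $\MM_f$, and let $Y$ be a graded complement of $H^2$ in $H$. The canonical map $\pi\colon F(Y)\to H$ is surjective, and it is bijective if and only if $H$ is free.
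\end{lemma}

\begin{proof}
Surjectivity follows by induction on the degree. Suppose that $H=F(Z)$ as an ungraded algebra. Then $\pi$ induces an isomorphism $\bar\pi\colon Y\to H/H^2\cong Z$. Give $F(Y)$ and $F(Z)$ their standard gradings. If $u_d$ is the lowest nonzero component of $u\in F(Y)$, then the component of degree $d$ of $\pi(u)$ is $F(\bar\pi)(u_d)\ne0$. Hence $\pi$ is injective. The converse is clear.
\end{proof}

\begin{lemma}\label{lm:homogeneous}
Suppose that, in every finitely generated free algebra of $\MM_f$ with the standard grading, every subalgebra generated by finitely many homogeneous elements is free. Then $\MM_f$ is Nielsen--Schreier.
\end{lemma}

\begin{proof}
Let $H$ be a subalgebra of a free algebra, and let $\widehat H$ be the graded subalgebra spanned by the top degree components of its elements. Choose a homogeneous basis $(y_i)$ of a graded complement of $\widehat H^2$. A finite subfamily of $(y_i)$ generates a free subalgebra and is linearly independent modulo the square of that subalgebra. By Lemma~\ref{lm:graded}, it generates the subalgebra freely, so $(y_i)$ generates $\widehat H$ freely. Choose $\tilde y_i\in H$ with top component $y_i$. These elements generate $H$, by induction on the degree. They do so freely, since the part of top weight of a relation between them, with $\tilde y_i$ of weight $\deg y_i$, is a relation between the $y_i$.
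\end{proof}

\subsection{Operads and enveloping algebras}\label{sec:env}

Let $\calO$ be the operad of $\MM_f$, so that $\calO(N)$ is the multilinear part of $F(x_1,\ldots,x_N)$; see~\cite{LV}. We denote by $\calO^{\otimes r}(N)$ the multilinear part of $F(x_1,\ldots,x_N)^{\otimes r}$. Thus
\begin{equation}\label{eq:cauchy}
\calO^{\otimes r}(N)=\bigoplus_{\substack{N_1+\cdots+N_r=N\\ N_1,\ldots,N_r\ge1}}\operatorname{Ind}_{S_{N_1}\times\cdots\times S_{N_r}}^{S_N}\calO(N_1)\otimes\cdots\otimes\calO(N_r),
\end{equation}
and for every $V$ we have a natural isomorphism
\begin{equation}\label{eq:schur}
F(V)^{\otimes r}\cong\bigoplus_{N}\calO^{\otimes r}(N)\otimes_{\kk S_N}V^{\otimes N}.
\end{equation}
If $G=\sum_N\dim\calO(N)\,z^N/N!\in\QQ[[z]]$ is the exponential generating series of $\calO$, then that of $\calO^{\otimes r}$ is $G^r$.

For an algebra $B$, let $T_B$ be the free unital associative algebra on two copies $\{L_b\}$ and $\{R_b\}$ of the vector space $B$. We think of the generators as the operators $L_by=by$ and $R_by=yb$. For a word $\omega=\omega_1\cdots\omega_r$ in the letters $L,R$ and a tuple $\mathbf b=(b_1,\ldots,b_r)$, we write
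\[
\omega[\mathbf b]=(\omega_1)_{b_1}\cdots(\omega_r)_{b_r},
\]
and we call $\omega$ the \emph{shape} of this element. If $w$ is a multilinear polynomial of degree $m$, then following the path from the root to $x_i$ in each monomial defines elements $\partial_iw(\mathbf b)\in T_B$, for $\mathbf b\in B^{m-1}$, by the rule
\[
w(b_1,\ldots,b_{i-1},y,b_i,\ldots,b_{m-1})=\partial_iw(\mathbf b)\,y .
\]
For $B$ in $\MM_f$, the \emph{universal multiplicative enveloping algebra} $U(B)$ is the quotient of $T_B$ by the ideal generated by all $\partial_if(\mathbf b)$. If $B=F(V)$, the map $u\mapsto uy$ identifies $U(B)$ with the part of $F(V\oplus\kk y)$ of degree one in $y$. Indeed, the split null extension $B\oplus U(B)$ satisfies $f=0$, and the homomorphism to it that fixes $V$ and sends $y$ to $1$ provides the inverse.

\subsection{Machines}\label{sec:machines}

We shall use non-deterministic Turing machines in the following form. A \emph{machine} consists of a finite alphabet $\Gamma$, a finite set of states containing two distinct states $q_-$ and $q_+$, and a finite set of \emph{instructions}
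\[
\rho=(q,i,a;\,q',j,b;\,\ell).
\]
Here $q\ne q_+$ and $q'\ne q_-$ are states, $i,j\in\{1,2\}$, $a,b\in\Gamma$, and $\ell$ is one of the four maps
\[
p\mapsto p,\qquad p\mapsto p+1,\qquad p\mapsto p-1,\qquad p\mapsto tp
\]
from $\ZZ[t]$ to itself. A configuration consists of a state and two finite words in $\Gamma$, called stacks. The instruction $\rho$ applies if the state is $q$ and the $i$-th stack begins with $a$. It removes this letter, puts $b$ at the beginning of the $j$-th stack, and changes the state to $q'$. A \emph{successful run} is a finite sequence of such steps that starts in the state $q_-$, with arbitrary stacks, and ends in the state $q_+$. Its \emph{output} is the result of applying to $0$, in order, the maps $\ell$ of its instructions.

\begin{lemma}\label{lm:machine}
From a program enumerating $S\subset\ZZ[t]$, one can compute a machine whose set of outputs is $S$.
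\end{lemma}

\begin{proof}
By Horner's rule, every element of $\ZZ[t]$ is obtained from $0$ by a sequence of the four maps above. Take a non-deterministic one-tape Turing machine which guesses such a sequence and writes it on the tape, computes the resulting polynomial, and accepts once that polynomial appears in the enumeration of $S$. Label each guessing transition by the map it guesses, and all other transitions by the identity map.

We may assume that the head moves at every step, that the initial state is never re-entered, and that the accepting state is never left. We may also make the initial content of the tape irrelevant. For that, the machine starts by writing two end markers and works between them. Whenever it reaches a marker, it replaces the marker by a blank and writes it in the next cell, whatever that cell contains.

Now cut the tape at the cell boundary last crossed by the head, regard the two halves as stacks, and record the direction of the last move in the state. (For $q_-$ we fix a direction arbitrarily, and for $q_+$ we do not record it.) Each step removes the scanned cell from the stack determined by the state, and puts the rewritten cell on the stack opposite to the direction of the new move. An accepting computation visits finitely many cells, so finite stacks suffice.
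\end{proof}

\section{Preliminary analysis}\label{sec:analysis}

Let $f$ be a multilinear polynomial of degree $n\ge3$. Splitting each monomial at the root, we write $f=\sum_\nu c_\nu f'_\nu f''_\nu$, and for an algebra $A$ we define
\[
\delta_A\colon A^{\otimes n}\to A\otimes A,\qquad a_1\otimes\cdots\otimes a_n\mapsto\sum_\nu c_\nu f'_\nu(\mathbf a)\otimes f''_\nu(\mathbf a).
\]
Borrowing a term of Anick~\cite{An82}, we say that $f$ is \emph{strongly free} if $\delta_A$ is injective for every free algebra $A$ of $\MM_f$. This is the extremal case in the Golod--Shafarevich argument for operads, see~\cite[Sec.~4]{Pi}.

Collecting the monomials in which a variable is attached to the root, we can also write, in a unique way,
\[
f=\sum_{i=1}^n x_i\,f_i^L+\sum_{i=1}^n f_i^R\,x_i+f^0,
\]
where $f_i^L$ and $f_i^R$ are multilinear in $x_1,\ldots,\widehat{x_i},\ldots,x_n$, and $f^0$ is a combination of products of two monomials of degree at least two each. We define
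\[
W_A\colon\bigoplus_{i=1}^nA^{\otimes(n-1)}\to A\oplus A,\qquad(\xi_i)\mapsto\Big(\sum_if_i^L(\xi_i),\ \sum_if_i^R(\xi_i)\Big).
\]
The goal of this section is the following criterion.

\begin{proposition}\label{prop:criterion}
Suppose that $f$ is strongly free. Then $\MM_f$ is Nielsen--Schreier if and only if $W_A$ is injective for every free algebra $A$ of $\MM_f$.
\end{proposition}

We shall first find how many generators a free algebra with a given Hilbert series must have. We then count the generators of an ideal of codimension one in a free algebra, and see that the excess comes from the kernel of $W_A$. The reduction to ideals of codimension one goes back to Shirshov~\cite{Sh53}; for general varieties in characteristic zero, see~\cite[Lemma~4.6]{DU}. We put
\[
\varphi(z)=z-z^2+z^n.
\]

\begin{lemma}\label{lm:exact}
For $A=F(V)$, the sequence
\begin{equation}\label{eq:exact}
A^{\otimes n}\xrightarrow{\ \delta_A\ }A\otimes A\longrightarrow A\longrightarrow V\longrightarrow0,
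\end{equation}
whose second map is the product, is exact. In particular, if $f$ is strongly free and $V$ is graded of finite type, then $h_V=\varphi(h_A)$.
\end{lemma}

\begin{proof}
Write $A=M/I$, where $M=V\oplus(M\otimes M)$ is the absolutely free algebra. The ideal $I$ is spanned by $IM$, $MI$, and the values of $f$ on $M$. Thus $A^2=(M\otimes M)/I$ is the quotient of $M/I\otimes M/I$ by the image of $\delta_A$.
\end{proof}

For a linear form $\varepsilon$ on $A$, let $\iota_\varepsilon\colon A^{\otimes n}\to\bigoplus_{i=1}^nA^{\otimes(n-1)}$ be the map whose $i$-th component applies $\varepsilon$ to the $i$-th tensor factor.

\begin{lemma}\label{lm:count}
Suppose that $f$ is strongly free. Let $A=F(V)$ with $V$ graded of finite type, and let $\varepsilon$ be a nonzero linear form on $A$ that is supported in one degree $d$ and vanishes on $A^2$. The algebra $J=\ker\varepsilon$ is free if and only if $\ker W_A\cap\im\iota_\varepsilon=0$.
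\end{lemma}

\begin{proof}
Let $K$ be the kernel of the graded map
\[
\bar\delta\colon A^{\otimes n}/J^{\otimes n}\to A^{\otimes2}/J^{\otimes2}
\]
induced by $\delta_A$. By Lemma~\ref{lm:exact}, the cokernel of $\bar\delta$ is $A^2/J^2$. Since $J=(V\cap J)\oplus A^2$, we obtain
\[
h_{J/J^2}=(h_V-z^d)+(h_A^2-h_J^2)-(h_A^n-h_J^n)+h_K .
\]
As $h_V=\varphi(h_A)$ and $h_A-z^d=h_J$, this simplifies to
\[
h_{J/J^2}=\varphi(h_J)+h_K .
\]
On the other hand, if $Y$ is a graded complement of $J^2$ in $J$, Lemma~\ref{lm:exact} gives $h_{J/J^2}=\varphi(h_{F(Y)})$. By Lemma~\ref{lm:graded}, $J$ is free if and only if $h_{F(Y)}=h_J$. The series $\varphi$ is invertible under composition, so this happens if and only if $K=0$.

It remains to identify $K$. The kernel of $\iota_\varepsilon$ is $J^{\otimes n}$, and the kernel of the map $(\varepsilon\otimes1,1\otimes\varepsilon)\colon A^{\otimes2}\to A\oplus A$ is $J^{\otimes2}$. Since $\varepsilon$ vanishes on all products, we have
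\[
(\varepsilon\otimes1,1\otimes\varepsilon)\circ\delta_A=W_A\circ\iota_\varepsilon .
\]
Hence $\iota_\varepsilon$ induces an isomorphism $K\cong\ker W_A\cap\im\iota_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Suppose that $W_B(\xi)=0$ for some $B=F(V)$ and some $\xi=(\xi_i)\ne0$. We may assume that $V$ is finite-dimensional. Let $A=F(V\oplus\kk y)$ with the standard grading, and let $\varepsilon$ be the coefficient of $y$. Insert $y$ into $\xi_i$ as the $i$-th tensor factor, and sum over $i$. Since $\varepsilon(B)=0$, the map $\iota_\varepsilon$ sends the resulting element of $A^{\otimes n}$ to $\xi$. By Lemma~\ref{lm:count}, the subalgebra $\ker\varepsilon$ is not free.

Conversely, suppose that $W_A$ is injective for all free algebras $A$. Let $H$ be a graded subalgebra of a finitely generated free algebra $A^{(0)}$. We construct free graded subalgebras $A^{(0)}\supset A^{(1)}\supset\cdots$ containing $H$, stopping if $H$ is reached. If $A^{(j)}\ne H$, let $d$ be the least degree in which they differ. All products of degree $d$ in $A^{(j)}$ belong to $H$. Therefore a nonzero linear form on $A^{(j)}_d/H_d$, extended by zero to the other degrees, vanishes both on $H$ and on the square of $A^{(j)}$. Its kernel $A^{(j+1)}$ is free by Lemmas~\ref{lm:graded} and~\ref{lm:count}.

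Let $Y$ be a graded complement of $H^2$ in $H$, and fix a degree $d$. Since $A^{(0)}$ is of finite type, some $A^{(j)}$ coincides with $H$ in all degrees up to $d$. The part of $Y$ in these degrees extends to a graded complement of the square of $A^{(j)}$. By Lemma~\ref{lm:graded}, the map $F(Y)\to H$ is bijective in degrees up to $d$. As $d$ is arbitrary, $H$ is free, and Lemma~\ref{lm:homogeneous} completes the proof.
\end{proof}

\section{Construction of the candidates}\label{sec:candidates}

We now show that the maps $W_A$ can imitate a rather general problem of linear algebra. Let $\Sigma$ be a finite set with at least two elements, and let $m\ge5$ be an odd integer such that
\begin{equation}\label{eq:m}
2^{(m-1)/2}\ge m|\Sigma|.
\end{equation}
A \emph{$\Sigma$-algebra} is a vector space with one $m$-linear operation for each element of $\Sigma$, subject to no identities. The free $\Sigma$-algebra on a set has a basis consisting of all $\Sigma$-terms on that set. We say that a multilinear $\Sigma$-polynomial has \emph{weight three} if each of its terms contains exactly three operation symbols; it then has $3m-2$ arguments. A family $P_1,\ldots,P_s$ of such polynomials is \emph{independent} if the map
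\begin{equation}\label{eq:P}
P_D\colon\bigoplus_{j=1}^sD^{\otimes(3m-2)}\to D,\qquad(\eta_j)\mapsto\sum_jP_j(\eta_j),
\end{equation}
is injective for every free $\Sigma$-algebra $D$.

\begin{proposition}\label{prop:transfer}
To each family $P_1,\ldots,P_s$ of multilinear $\Sigma$-polynomials of weight three one can associate a multilinear non-associative polynomial $f$ such that $\MM_f$ is Nielsen--Schreier if and only if the family is independent. The map $(P_1,\ldots,P_s)\mapsto f$ is an affine map with integer coefficients. It does not depend on $\kk$, and can be computed from $\Sigma$, $m$ and $s$.
\end{proposition}

To prove this, we shall express the operations of $\Sigma$ through one binary product. Such interpretations are a standard tool in universal algebra~\cite{McN}, but here they must be multilinear. Monomials will not do, since any two multilinear monomials have a common substitution instance. We use sums of combs instead, with one comb for each variable. Combs also serve as leading terms in~\cite{DG,DU}, and non-overlapping relations of enveloping algebras are used in~\cite{DZ}.

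A \emph{comb} is a monomial all of whose products lie on one path from the root to a leaf. We order words in $L,R$ first by length, and then by the last position in which they differ, with $L>R$. This is a well-ordering compatible with concatenation. For a list $\boldsymbol\omega=(\omega^1,\ldots,\omega^k)$ of words of length $k-1$ ending with $L$, we put
\[
C_{\boldsymbol\omega}(x_1,\ldots,x_k)=\sum_{j=1}^k\omega^j[x_1,\ldots,\widehat{x_j},\ldots,x_k]\,x_j .
\]
For $j\ne i$, the path to $x_i$ in the $j$-th summand has length less than $k-1$, unless $x_i$ is the sibling of $x_j$; in that case it has length $k-1$ and its shape ends with $R$. Consequently,
\begin{equation}\label{eq:leading}
\partial_iC_{\boldsymbol\omega}(\mathbf b)=\omega^i[\mathbf b]+\text{terms of smaller shapes}.
\end{equation}

Let $n\ge4$ be an even integer with $2^{(n-4)/2}\ge n$. We choose a list $\boldsymbol\theta$ of distinct words $\theta^1,\ldots,\theta^n$ of length $n-1$, each of which is $RRL$ followed by a concatenation of blocks $LL$ and $RL$. Our candidates are the polynomials
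\begin{equation}\label{eq:f}
f=C_{\boldsymbol\theta}(x_1,\ldots,x_n)+\sum_{i=1}^nx_i\,w_i(x_1,\ldots,\widehat{x_i},\ldots,x_n),
\end{equation}
where $w_1,\ldots,w_n$ are multilinear polynomials none of whose monomials is a comb. In the next three lemmas, $f$ is any such polynomial.

Call a word \emph{normal} if it has no factor $\theta^i$, and \emph{harmless} if each of its letters $R$ is immediately followed, within the word, by an $L$. Since each $\theta^i$ begins with $RR$, a harmless word followed by a normal word is normal. Note that all proper suffixes of the $\theta^i$ are harmless, and none of their nonempty prefixes is.

\begin{lemma}\label{lm:basis}
Let $B$ be an algebra of $\MM_f$ with a chosen basis. The monomials $\omega[\mathbf b]$, with $\omega$ normal and $\mathbf b$ a tuple of basis elements, form a basis of $U(B)$. Every other monomial is a linear combination of normal monomials of smaller shapes.
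\end{lemma}

\begin{proof}
All paths in the monomials of $x_jw_j$ have length less than $n-1$. By~\eqref{eq:leading}, the defining relation $\partial_if(\mathbf b)$ of $U(B)$ expresses $\theta^i[\mathbf b]$ through monomials of smaller shapes. As $i$ varies and $\mathbf b$ runs over tuples of basis elements, these leading monomials are distinct and have the same length. They do not overlap, because no nonempty proper suffix of $\theta^i$ is a prefix of $\theta^j$. Comparison of shapes is a partial order on monomials which is compatible with products and satisfies the descending chain condition. There are no ambiguities to resolve, and the Diamond Lemma~\cite[Th.~1.2]{Be} applies.
\end{proof}

\begin{lemma}\label{lm:strong}
The polynomial $f$ is strongly free, and all $\kk S_N$-modules $\calO^{\otimes r}(N)$ are injective.
\end{lemma}

\begin{proof}
Let $\nu(z)$ be the generating series of normal words by length. The words obtained by putting one letter in front of a normal word are precisely the nonempty normal words and the words $\theta^i\omega$ with $\omega$ normal. Hence $2z\nu=\nu-1+nz^{n-1}\nu$, that is, $\nu=1/\varphi'$.

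By Section~\ref{sec:env}, the multilinear part of $U(F(x_1,\ldots,x_N))$ is isomorphic to $\calO(N+1)$. Lemma~\ref{lm:basis} therefore gives
\[
G'=\sum_{\omega\text{ normal}}G^{|\omega|}=\frac1{\varphi'(G)},
\]
and so $\varphi(G)=z$. By exactness of~\eqref{eq:exact}, the kernels of the maps $\calO^{\otimes n}(N)\to\calO^{\otimes2}(N)$ given by $\delta$ have the exponential generating series $G^n-G^2+G-z=0$. Thus, for $N\ge2$, we have exact sequences of $\kk S_N$-modules
\begin{equation}\label{eq:split}
0\to\calO^{\otimes n}(N)\to\calO^{\otimes2}(N)\to\calO(N)\to0 .
\end{equation}

Recall that projective and injective modules over the group algebra of a finite group coincide. The module $\calO(1)=\kk$ is projective. Suppose that $\calO(N')$ is projective for all $N'<N$. By~\eqref{eq:cauchy}, so is $\calO^{\otimes r}(N)$ for every $r\ge2$. Hence~\eqref{eq:split} splits, and $\calO(N)$ is projective too. This proves the second assertion by induction. Since all the sequences~\eqref{eq:split} split, it follows from~\eqref{eq:schur} that $\delta_{F(V)}$ is injective for every $V$.
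\end{proof}

By~\eqref{eq:m}, we can choose pairwise distinct words $\omega^{\sigma,i}$ of length $m-1$, for $\sigma\in\Sigma$ and $1\le i\le m$, each of which is a concatenation of blocks $LL$ and $RL$. These words are harmless. We regard every algebra as a $\Sigma$-algebra by setting
\begin{equation}\label{eq:sigma}
\sigma(x_1,\ldots,x_m)=C_{(\omega^{\sigma,1},\ldots,\omega^{\sigma,m})}(x_1,\ldots,x_m).
\end{equation}

\begin{lemma}\label{lm:sigmafree}
Every free algebra $A=F(V)$ of $\MM_f$ is a free $\Sigma$-algebra on a set containing a basis of $V$.
\end{lemma}

\begin{proof}
We claim that the map $\bigoplus_{\sigma\in\Sigma}A^{\otimes m}\to A$ given by the operations~\eqref{eq:sigma} is injective. It suffices to prove this for the maps $\bigoplus_\sigma\calO^{\otimes m}(N)\to\calO(N)$: by Lemma~\ref{lm:strong} they are then split, and we can use~\eqref{eq:schur}. In turn, it suffices to treat the part of degree one in $y$ for $A=F(V'\oplus\kk y)$.

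Put $B=F(V')$. By Lemma~\ref{lm:basis}, this part of the source has a basis consisting of the tensors
\[
b_1\otimes\cdots\otimes b_{i-1}\otimes uy\otimes b_i\otimes\cdots\otimes b_{m-1}
\]
in the summands indexed by $\sigma\in\Sigma$, where $u$ is a normal monomial and the $b_j$ are basis elements of $B$. By~\eqref{eq:leading} and Lemma~\ref{lm:basis}, such a tensor is sent to
\[
\big(\omega^{\sigma,i}[\mathbf b]\,u+\text{normal monomials of smaller shapes}\big)\,y .
\]
The monomial $\omega^{\sigma,i}[\mathbf b]\,u$ is normal because $\omega^{\sigma,i}$ is harmless, and it determines $\sigma$, $i$, $\mathbf b$ and $u$. In the image of a nontrivial linear combination of basis tensors, the leading monomials of the largest shape therefore cannot cancel. This proves the claim.

Now choose a graded complement $Z$ of the image of our map for the standard grading; it contains $V$. Then $A\cong Z\oplus\bigoplus_\sigma A^{\otimes m}$. By induction on the degree, the $\Sigma$-terms on a homogeneous basis of $Z$ form a basis of $A$.
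\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Choose $r$ so large that the even number $n=r(m-1)+2$ satisfies $s+2\le n<2^{r-4}$. Then also $2^{(n-4)/2}\ge n$. Fix two different symbols $\alpha,\beta\in\Sigma$, and distinct words $\gamma_0,\ldots,\gamma_n$ of length $r-4$ in these symbols. For a word $\gamma$, let $\langle\gamma\rangle$ be the multilinear $\Sigma$-term obtained by substituting each letter of $\gamma$ into the first argument of the preceding one. We set
\[
w_i=\begin{cases}
\alpha\big(\langle\gamma_0\rangle,\,P_{i-2},\,-,\ldots,-\big)&\text{if }3\le i\le s+2,\\
\alpha\big(\langle\gamma_i\rangle,\,\langle\alpha\alpha\alpha\rangle,\,-,\ldots,-\big)&\text{otherwise},
\end{cases}
\]
where the variables are distributed among the arguments of the outer $\alpha$ in consecutive blocks. Each term has $r$ operation symbols, and hence $n-1$ variables. We expand the $w_i$ using~\eqref{eq:sigma}. Every resulting monomial contains two disjoint submonomials of degree at least two, so it is not a comb. Let $f$ be given by~\eqref{eq:f}. It depends on $P_1,\ldots,P_s$ in the way stated, and it is strongly free by Lemma~\ref{lm:strong}.

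Let $A$ be a free algebra of $\MM_f$. Each $\theta^j$ begins with $R$, so each monomial of $C_{\boldsymbol\theta}$ has the right factor $x_1$ or $x_2$. Therefore
\[
f_i^L=w_i\ \text{ for all }i,\qquad f_i^R=0\ \text{ for }i\ge3 .
\]
By Lemma~\ref{lm:sigmafree}, $A$ has a basis of $\Sigma$-terms. Substitution instances of the $w_i$ that involve different words $\gamma$ lie in the spans of disjoint sets of terms. Moreover, for $i\notin\{3,\ldots,s+2\}$ the polynomial $w_i$ is a single $\Sigma$-term, so it defines an injective map on $A^{\otimes(n-1)}$. Thus $\sum_iw_i(\xi_i)=0$ if and only if $\xi_i=0$ for all $i\notin\{3,\ldots,s+2\}$ and
\[
(\xi_3,\ldots,\xi_{s+2})\in A^{\otimes((r-4)(m-1)+1)}\otimes\ker P_A\otimes A^{\otimes(m-2)} .
\]
In that case $\xi_1=\xi_2=0$, so the second component of $W_A(\xi)$ vanishes as well. We conclude that $W_A$ is injective if and only if $P_A$ is.

By Lemma~\ref{lm:sigmafree}, every such $A$ is a free $\Sigma$-algebra, and every free $\Sigma$-algebra embeds in some such $A$. Hence all the maps $W_A$ are injective if and only if the family $P_1,\ldots,P_s$ is independent. It remains to apply Proposition~\ref{prop:criterion}.
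\end{proof}

\section{Encoding of the computations}\label{sec:proof}

The last step is to express the behaviour of a machine as the independence of a family of $\Sigma$-polynomials.

\begin{proposition}\label{prop:encoding}
From a machine, one can compute $\Sigma$ and $m$ as in Section~\ref{sec:candidates}, and a finite family of multilinear $\Sigma$-polynomials of weight three with coefficients in $\ZZ+\ZZ t$, with the following property. For every field $\kk$ and every $\lambda\in\kk$, the family obtained by setting $t=\lambda$ is independent if and only if no output of the machine vanishes at $\lambda$.
\end{proposition}

\begin{proof}
We shall store the two stacks in the first two arguments of an operation that represents the state. The third argument lists the instructions still to be executed, and the fourth those already executed. This is a version of Bennett's device~\cite{Ben} for making a computation reversible, and it prevents different computations from interacting. The output is accumulated in the coefficients.

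\smallskip
\emph{The polynomials.} Put $E_q=\kk$ for $q=q_\pm$, and $E_q=\kk^2$ for all other states. For an instruction $\rho=(q,i,a;q',j,b;\ell)$, we define $M_\rho\colon E_q\to E_{q'}$ as follows. According to which of the four maps $\ell$ is, take the endomorphism of $\kk^2$ that sends $(u,c)$ to
\[
(u,c),\qquad(u+c,c),\qquad(u-c,c),\qquad\text{or}\qquad(\lambda u,c).
\]
Precompose it with $c\mapsto(0,c)$ if $q=q_-$, and postcompose it with $(u,c)\mapsto u$ if $q'=q_+$.

Let $\Sigma$ be the disjoint union of $\Gamma$, the set of instructions, and the set of symbols $q^e$, where $q$ is a state and $e$ is a standard basis vector of $E_q$. For $v\in E_q$, define the operation $q^v$ by linearity. Choose an odd $m\ge5$ satisfying~\eqref{eq:m}. Take variables $y_1,\ldots,y_m$ and two further lists $\mathbf z,\mathbf z'$ of $m-1$ variables each. For $\rho$ as above, we modify the tuple $(y_1,\ldots,y_m)$ in two ways:
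\begin{itemize}
\item $\mathrm{in}_\rho$ is obtained by replacing $y_i$ by $a(y_i,\mathbf z)$ and $y_3$ by $\rho(y_3,\mathbf z')$,
\item $\mathrm{out}_\rho$ is obtained by replacing $y_j$ by $b(y_j,\mathbf z)$ and $y_4$ by $\rho(y_4,\mathbf z')$.
\end{itemize}
Our family consists of the polynomials
\[
P_{\rho,e}=\begin{cases}
q^e(\mathrm{in}_\rho)-(q')^{M_\rho e}(\mathrm{out}_\rho)&\text{if }q\ne q_-,\\
-(q')^{M_\rho e}(\mathrm{out}_\rho)&\text{if }q=q_-,
\end{cases}
\]
for all instructions $\rho$ and all standard basis vectors $e$ of $E_q$. They are multilinear of weight three. Their coefficients are the values at $\lambda$ of elements of $\ZZ+\ZZ t$ that depend only on the machine.

\smallskip
\emph{The graph.} Let $D$ be the free $\Sigma$-algebra on a nonempty set. Consider the directed graph whose vertices are the tuples $(q,T_1,\ldots,T_m)$, where $q$ is a state and the $T_k$ are terms. Its edges are the pairs consisting of an instruction $\rho$ and a substitution of terms for the $3m-2$ variables. Such an edge goes from the corresponding instance of $(q,\mathrm{in}_\rho)$ to that of $(q',\mathrm{out}_\rho)$.

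An edge is determined by its source, since the root symbol of $T_3$ gives $\rho$, and the substitution can then be read off. Similarly, using $T_4$, an edge is determined by its target. Along an edge, the size of $T_3$ strictly decreases and the size of $T_4$ strictly increases. Hence every connected component of the graph is a finite directed path.

The source of the map $P_D$ of~\eqref{eq:P} is the direct sum, over all edges, of the spaces $E_q$, where $q$ is the state at the source of the edge. The image of $P_D$ lies in the direct sum, over all vertices, of the subspaces $\{q^v(T_1,\ldots,T_m)\}\cong E_q$ of $D$. The summand of an edge is mapped into the summands of its two ends. Thus $P_D$ is a direct sum of maps indexed by the connected components.

\smallskip
\emph{The kernel.} Consider a component $c_0\to c_1\to\cdots\to c_k$ with $k\ge1$, whose edges carry the instructions $\rho_1,\ldots,\rho_k$. Only $c_0$ can have the state $q_-$, and only $c_k$ the state $q_+$. An element $(v_1,\ldots,v_k)$ of the corresponding summand of the source lies in the kernel if and only if
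\[
v_{l+1}=M_{\rho_l}v_l\quad(1\le l<k),\qquad M_{\rho_k}v_k=0,
\]
and, unless $c_0$ has the state $q_-$, also $v_1=0$. So the component contributes to the kernel precisely when $c_0$ has the state $q_-$ and
\[
M_{\rho_k}\cdots M_{\rho_1}(1)=0 .
\]
Let $p\in\ZZ[t]$ be obtained from $0$ by the maps $\ell$ of $\rho_1,\ldots,\rho_k$. The left hand side equals $p(\lambda)$ if $c_k$ has the state $q_+$, and $(p(\lambda),1)\ne0$ otherwise. Therefore $P_D$ has a nonzero kernel if and only if there is a path from the state $q_-$ to the state $q_+$ whose polynomial $p$ vanishes at $\lambda$. (Such a path is automatically a whole component.)

It remains to check that these paths and the successful runs have the same sequences of instructions. Read a term as a word in $\Gamma$ by starting at the root and following first arguments for as long as the operation symbols belong to $\Gamma$. Applied to $T_1$ and $T_2$, this turns a path from $q_-$ to $q_+$ into a successful run. Conversely, take a successful run with instructions $\rho_1,\ldots,\rho_k$, and a generator $\zeta$ of $D$. Encode a word by nesting its letters in first arguments and filling all remaining places with $\zeta$. Let $T_1$ and $T_2$ encode the initial stacks, let $T_3$ encode $\rho_1\cdots\rho_k$, and let $T_4=\cdots=T_m=\zeta$. The path that starts at $(q_-,T_1,\ldots,T_m)$ carries the instructions $\rho_1,\ldots,\rho_k$ and ends in the state $q_+$.
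\end{proof}

\begin{theorem}\label{th:main}
From a program enumerating a set $S\subset\ZZ[t]$, one can compute multilinear non-associative polynomials $f,g$ in the same variables, with integer coefficients, such that for every field $\kk$ and every $\lambda\in\kk$ the variety $\MM_{f+\lambda g}$ is Nielsen--Schreier if and only if $p(\lambda)\ne0$ for all $p\in S$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lm:machine}, Proposition~\ref{prop:encoding} and Proposition~\ref{prop:transfer} in turn. The family of Proposition~\ref{prop:encoding} has coefficients in $\ZZ+\ZZ t$, and the map of Proposition~\ref{prop:transfer} is affine over $\ZZ$. Hence the resulting polynomial has the form $f+tg$, where $f$ and $g$ have integer coefficients and do not depend on $\kk$.
\end{proof}

\begin{corollary}\label{cor:main}
In the following statements, $f$ and $g$ denote multilinear non-associative polynomials in the same variables, with integer coefficients.
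\begin{enumerate}
\item Over any field $\kk$, no algorithm decides, given $f$, whether $\MM_f$ is Nielsen--Schreier. If $\kk$ is computable, this problem is $\Pi^0_1$-complete.
\item There exist $f$ and $g$ such that, over any field of characteristic zero, no algorithm decides for which $\lambda\in\ZZ$ the variety $\MM_{f+\lambda g}$ is Nielsen--Schreier. In the space of all multilinear polynomials of the same degree, those that define Nielsen--Schreier varieties do not form a constructible set.
\item For $\kk=\overline\QQ$, a set $X\subset\overline\QQ$ has the form
\[
\{\lambda\colon\MM_{f+\lambda g}\text{ is not Nielsen--Schreier}\}
\]
for some $f,g$ if and only if it is recursively enumerable and stable under $\operatorname{Gal}(\overline\QQ/\QQ)$.
\item For every recursively enumerable set of primes, there exists $f$ such that $\MM_f$ fails to be Nielsen--Schreier exactly when the characteristic of $\kk$ belongs to that set.
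\end{enumerate}
\end{corollary}

\begin{proof}
We first note that, over a computable field, failure of the Nielsen--Schreier property is recursively enumerable. By Lemmas~\ref{lm:graded} and~\ref{lm:homogeneous}, it is equivalent to the existence of a finite homogeneous family in a free algebra which is linearly independent modulo the square of the subalgebra it generates, and satisfies a nontrivial relation. For a given family and a given relation, this is checked by finite-dimensional linear algebra.

For (1), associate to a program the set $S$ that equals $\{0\}$ if the program halts and is empty otherwise, and take $\lambda=0$. The variety of Theorem~\ref{th:main} is Nielsen--Schreier if and only if the program does not halt. Together with the previous paragraph, this proves both assertions.

For (2), take $S=\{t-j\colon j\in X\}$, where $X\subset\mathbb N$ is recursively enumerable and not recursive. The set of exceptional values of $\lambda$ is $X$. It is neither finite nor cofinite in $\kk$, so it is not the preimage of a constructible set under the map $\lambda\mapsto f+\lambda g$.

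In (3), a set of the given form is recursively enumerable by the first paragraph, and it is Galois stable because $f$ and $g$ are defined over $\QQ$. Conversely, take for $S$ the set of minimal polynomials of the elements of $X$, with denominators cleared.

For (4), take for $S$ the given set of primes, viewed as constant polynomials, and $\lambda=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An82} D.~J. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem{An85} D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. (2) \textbf{122} (1985), 87--112.

\bibitem{Ben} C.~H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem{Be} G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

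\bibitem{Bu} M.~S. Burgin, \emph{Schreier varieties of linear $\Omega$-algebras}, Math. USSR-Sb. \textbf{22} (1974), 561--579.

\bibitem{Dn} \emph{Dniester Notebook: unsolved problems in the theory of rings and modules}, in: Non-associative algebra and its applications, Lect. Notes Pure Appl. Math. \textbf{246}, Chapman \& Hall/CRC, 2006, 461--516.

\bibitem{DG} V.~Dotsenko and X.~Garc\'ia-Mart\'inez, \emph{A characterisation of Lie algebras using ideals and subalgebras}, arXiv:2210.14550.

\bibitem{DU} V.~Dotsenko and U.~Umirbaev, \emph{An effective criterion for Nielsen--Schreier varieties}, Int. Math. Res. Not. IMRN (2023); arXiv:2205.05364.

\bibitem{DZ} V.~Dotsenko and B.~Zhakhayev, \emph{A Nielsen--Schreier variety of algebras without the PBW property}, arXiv:2606.00833.

\bibitem{KMS} K.~A. Kearnes, A.~Moorhead and \'A.~Szendrei, \emph{Locally finite Schreier varieties}, arXiv:2609.19651.

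\bibitem{Ku} A.~G. Kurosh, \emph{Non-associative free algebras and free products of algebras}, Mat. Sb. \textbf{20(62)} (1947), 239--262.

\bibitem{Le} J.~Lewin, \emph{On Schreier varieties of linear algebras}, Trans. Amer. Math. Soc. \textbf{132} (1968), 553--562.

\bibitem{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem{McN} G.~F. McNulty, \emph{Undecidable properties of finite sets of equations}, J. Symbolic Logic \textbf{41} (1976), 589--604.

\bibitem{Pi} D.~Piontkovski, \emph{Growth in varieties of multioperator algebras and Groebner bases in operads}, Proceedings of ISSAC '17, ACM, 2017; arXiv:1705.03356.

\bibitem{Sh53} A.~I. Shirshov, \emph{Subalgebras of free Lie algebras}, Mat. Sb. \textbf{33} (1953), 441--452.

\bibitem{Sh54} A.~I. Shirshov, \emph{Subalgebras of free commutative and free anticommutative algebras}, Mat. Sb. \textbf{34} (1954), 81--88.

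\bibitem{Um} U.~U. Umirbaev, \emph{On Schreier varieties of algebras}, Algebra i Logika \textbf{33} (1994), 317--340.

\bibitem{Wi} E.~Witt, \emph{Die Unterringe der freien Lieschen Ringe}, Math. Z. \textbf{64} (1956), 195--216.

\end{thebibliography}

\end{document}
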